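# Exact critical monopole spectrum of a trapped Fermi gas with pairing interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low energy spectrum of the pairing Hamiltonian of a closed shell Fermi gas at the onset of superfluidity, where the random-phase approximation fails. For a general set of levels with a shell gap, and with a growing number of shells, we prove that the spectrum converges to that of a quartic oscillator in the plane. The energy scale is found in closed form and the error is bounded. The monopole frequency does not vanish. It passes through a minimum that scales with the atom number as $N^{-2/9}$ in a spherical trap and as $N^{-1/6}$ in a circular one. A single universal function joins the pair excitation of the normal phase to the pair vibration of the superfluid.

PACS numbers: 03.75.Ss, 05.30.Fk, 21.60.-n

Small trapped Fermi gases make it possible to watch a phase transition form as atoms are added. Using the random-phase approximation (RPA) for an effective pairing Hamiltonian, Bruun predicted that the lowest monopole frequency of a closed shell gas goes to zero at a critical attraction and then rises as twice the pairing gap [1,2]. A precursor of this Higgs mode, with a nonzero minimum, was found in few-body calculations [3] and has been observed [4].

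How the minimum depends on the size of the system is less well understood. Resare and Hofmann solved the pairing model of a two-dimensional trap numerically for $N\le272$ and fitted the minimum to $N^{-0.20(1)}$ [5]. For two levels of degeneracy $\Omega$, Dusuel and Vidal obtained a critical gap proportional to $\Omega^{-1/3}$ from a scaling argument supported by numerics [6]. Quartic oscillators are familiar as semiclassical descriptions of critical collective models [7] and of the zero mode of critical field theories [8], and collective pairing Hamiltonians go back to Ref. [9]. The large-$N$ expansion of the exact solution [10] is singular at the transition, however, and the rigorous fluctuation theories of Ref. [11] assume a nondegenerate minimum.

In this paper, we derive the oscillator from the many-shell fermion Hamiltonian with a controlled error. This gives the exponent, the prefactor and the scaling function of every low lying level. Neither degenerate levels nor particle-hole symmetry is needed.

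Take fermions in finitely many time-reversed pairs of orbitals $(i\uparrow,\bar i\downarrow)$ with energies $e_i$, in units where $\hbar=\omega_T=1$:

$$
H=\sum_i e_i\,(c^\dagger_{i\uparrow}c_{i\uparrow}+c^\dagger_{\bar i\downarrow}c_{\bar i\downarrow})-g\sum_{ij}c^\dagger_{i\uparrow}c^\dagger_{\bar i\downarrow}c_{\bar j\downarrow}c_{j\uparrow}. \tag{1}
$$

This is the model of Ref. [5]. It is also the Hamiltonian of Ref. [1], with $g=2G/\Omega$ and $\Omega$ the pair degeneracy of the highest filled shell. Let $N_0$ atoms fill the levels below a shell gap. The mean-field critical coupling is given by

$$
\frac1{g_c}=\min_\mu\sum_i\frac1{2|e_i-\mu|}, \tag{2}
$$

with $\mu$ in the gap. We call the minimizer $\mu_c$ and put $\xi_i=e_i-\mu_c$ and $\sigma_i=\operatorname{sgn}\xi_i$. The symbol $\sum_\pm$ denotes a sum over the levels with $\sigma_i=\pm1$.

We assume only that, for a fixed constant $C_0$ and a large parameter $\Omega$:

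1. $C_0^{-1}\le|\xi_i|\le\Omega^{C_0}$ for all $i$.
2. For every $E$, at most $C_0\Omega E$ levels have $|\xi_i|\le E$.
3. On each side of the gap, at least $\Omega/C_0$ levels have $|\xi_i|\le C_0$.

These conditions hold for isotropic harmonic traps in two and three dimensions, filled up to shell $n_F$ and cut off at, say, shell $2n_F$. They imply that $\sum_\pm|\xi_i|^{-s}$ is of order $\Omega$ for each $s>1$, and that $\Omega\lesssim\sum_i|\xi_i|^{-1}\lesssim\Omega\ln\Omega$.

Define an energy $\eta$, of order $\Omega^{-1/3}$, and a scaled coupling $x$ by

$$
\eta=\Big(2\sum_i|\xi_i|^{-3}\Big)^{-1/3},\qquad x=4\eta\Big(\frac1g-\frac1{g_c}\Big). \tag{3}
$$

Let $\lambda_{0,m}(x)<\lambda_{1,m}(x)<\dots$ be the eigenvalues, at angular momentum $m$, of

$$
-\nabla_\rho^2+x\rho^2+\rho^4,\qquad\boldsymbol\rho\in\mathbb R^2. \tag{4}
$$

Let $E_0(N)\le E_1(N)\le\dots$ be all the eigenvalues of $H$ for $N$ atoms. We shall prove that, for fixed $k$, $m$ and $x_0$, and for $|x|\le x_0$,

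$$
E_k(N_0+2m)=E_*+2m\mu_c+\eta\,\lambda_{k,m}(x)+O(\eta^2) \tag{5}
$$

as $\Omega\to\infty$, with $E_*$ independent of $k$ and $m$. The constants implied by $O$ and $\lesssim$ depend only on $C_0,x_0,k,m$. In particular, they do not depend on the number of shells.

The proof writes $H$ as the RPA Hamiltonian with a hard-core constraint. We show that the constraint confines the soft RPA mode, construct approximate eigenstates, and check that no level has been missed.

We begin with the states that have no singly occupied level. To each level we assign a boson $a_i$, which represents a pair of particles if $\sigma_i=1$ and a pair of holes if $\sigma_i=-1$. Let $\mathcal P$ project on the states with $n_i=a_i^\dagger a_i\le1$ for all $i$. Put $z_i=a_i$ for $\sigma_i=1$ and $z_i=a_i^\dagger$ for $\sigma_i=-1$, and define

$$
K=\sum_i\varepsilon_in_i-g:\!Z^\dagger Z\!:,\qquad Z=\sum_iz_i,\qquad\varepsilon_i=2|\xi_i|-\delta_{\sigma_i}. \tag{6}
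$$

The two shifts $\delta_\pm$ are chosen to make $K$ exactly critical:

$$
g\sum_i\varepsilon_i^{-1}=1,\qquad\sum_i\sigma_i\varepsilon_i^{-2}=0. \tag{7}
$$

At $g=g_c$ the solution is $\delta_\pm=0$. Nearby, use the common value of $\sum_+\varepsilon_i^{-2}$ and $\sum_-\varepsilon_i^{-2}$ as a parameter. The shifts increase with it at a rate of order $1/\Omega$, and $\sum_i\varepsilon_i^{-1}$ increases at a rate of order one. Since $1/g-1/g_c=O(\Omega^{1/3})$, there is a solution with $\delta_\pm=O(\eta^2)$. With $S_n=\sum_i\varepsilon_i^{-n}$, Taylor expansion gives $1/g-1/g_c=\frac12(\delta_++\delta_-)S_2+O(\eta)$. Note also that $g\lesssim1/\Omega$.

Normal ordering of the interaction in Eq. (1) adds $2g$ to the energy of each hole pair. Up to a constant, we therefore have the exact relation

$$
H-\mu_c(N-N_0)=\mathcal P(K+\delta\,\mathcal N+\delta'Q)\mathcal P. \tag{8}
$$

Here $\mathcal N=\sum_in_i$, $Q=\sum_i\sigma_in_i$, $\delta=\frac12(\delta_++\delta_-)+g$ and $\delta'=\frac12(\delta_+-\delta_-)-g$. For $N=N_0+2m$ we have $Q=m$, so the last term is $O(\eta^2)$ and can be dropped. The analysis below holds for any $\delta=O(\eta^2)$.

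We now separate the soft mode of $K$, using the standard treatment of RPA zero modes [12]. Up to a constant, $K=z^\dagger Mz$ with $M_{ij}=\varepsilon_i\delta_{ij}-g$. By Eq. (7), $M\ge0$ with a one-dimensional kernel. The vectors

$$
f_i=S_2^{-1/2}\varepsilon_i^{-1},\qquad d_i=(\sigma_i/\varepsilon_i+c)f_i \tag{9}
$$

satisfy $Mf=0$, $Md=\sigma f$, $f\cdot\sigma f=0$ and $f\cdot\sigma d=\kappa$, where $\kappa=S_3/S_2$ is of order one. We fix $c=O(1)$ by requiring $d\cdot\sigma d=0$.

On the subspace $W=\{v:f\cdot\sigma v=d\cdot\sigma v=0\}$, the form $M$ is positive definite and $\sigma$ is nondegenerate. Hence $W$ has a real basis with $v^\alpha\cdot\sigma v^\beta=\tau_\alpha\delta_{\alpha\beta}$, $\tau_\alpha=\pm1$, and $v^\alpha\cdot Mv^\beta=\omega_\alpha\delta_{\alpha\beta}$. Expanding

$$
z=fX+\frac d\kappa\,\Pi+\sum_{\tau_\alpha=1}v^\alpha C_\alpha+\sum_{\tau_\alpha=-1}v^\alpha C_\alpha^\dagger,
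$$

we obtain

$$
K=K_0+\frac{\Pi^\dagger\Pi}\kappa+K_h,\qquad K_h=\sum_\alpha\omega_\alpha C^\dagger_\alpha C_\alpha, \tag{10}
$$

with $K_0$ a constant. The $C_\alpha$ are independent bosons, which we call hard modes, and $|0\rangle$ denotes their vacuum. The only nonzero soft commutators are $[X,\Pi^\dagger]=[\Pi,X^\dagger]=1$. Thus $X$ is a complex coordinate and $\Pi=\partial/\partial\bar X$.

Symmetric ordering of $z^\dagger\sigma z$, together with $\sum_\alpha\tau_\alpha=\sum_i\sigma_i$, gives $Q=\bar X\partial_{\bar X}-X\partial_X+\sum_\alpha\tau_\alpha C_\alpha^\dagger C_\alpha$. In the hard vacuum, $Q$ is therefore the angular momentum in the $X$ plane, up to a sign.

We need bounds on the hard modes that are uniform in the number of shells. The modes obey

$$
(\varepsilon_i-\sigma_i\tau_\alpha\omega_\alpha)v_i^\alpha=t_\alpha,\qquad t_\alpha=g\sum_iv_i^\alpha. \tag{11}
$$

Equation (7) implies

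$$
\sum_i\frac1{\varepsilon_i-\sigma_i\nu}=\frac1g+\nu^2\sum_i\frac1{\varepsilon_i^2(\varepsilon_i-\sigma_i\nu)}. \tag{12}
$$

The right side exceeds $1/g$ for $0<|\nu|<\min\varepsilon_i$. By Eq. (11), every $\omega_\alpha$ is then at least $\min\varepsilon_i$.

Write any $v\in W$ as $v_i=t/\varepsilon_i+w_i$ with $t=g\sum_iv_i$. Then $\sum_iw_i=0$ and $v\cdot Mv=\sum_i\varepsilon_iw_i^2$. Membership of $W$ implies $\sum_iv_i/\varepsilon_i^2=0$, that is, $tS_3=-\sum_iw_i/\varepsilon_i^2$. The Schwarz inequality gives $t^2\le S_5S_3^{-2}\,v\cdot Mv$, and hence also $\|v\|^2\lesssim v\cdot Mv$. The choice $v=\sum_\alpha t_\alpha v^\alpha/\omega_\alpha$ yields

$$
\chi\equiv\sum_\alpha\frac{t_\alpha^2}{\omega_\alpha}\le\frac{S_5}{S_3^2}\lesssim\frac1\Omega. \tag{13}
$$

The original bosons are

$$
a_i=f_iX_i+\frac{d_i}\kappa\,\Pi_i+y_i,\qquad y_i=A_i+B_i^\dagger. \tag{14}
$$

Here $(X_i,\Pi_i)$ stands for $(X,\Pi)$ if $\sigma_i=1$ and for the adjoints otherwise. The operators $A_i$ and $B_i$ are the sums of $v_i^\alpha C_\alpha$ over $\tau_\alpha=\sigma_i$ and over $\tau_\alpha=-\sigma_i$, respectively. Put $p_i=(\Omega\varepsilon_i)^{-1/2}$, so that $|d_i|\lesssim f_i\lesssim p_i$ and

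$$
\sum_ip_i^2\lesssim\ln\Omega,\quad\sum_ip_i^3\lesssim\Omega^{-1/2},\quad\sum_ip_i^4\lesssim\Omega^{-1},\quad\sum_if_ip_i\lesssim1.
$$

The bound on $\|v\|$ and Eqs. (11) and (13) give

$$
\begin{gathered}
\sum_i(A_i^\dagger A_i+B_i^\dagger B_i)\lesssim K_h,\\
\beta_i\equiv[B_i,B_i^\dagger]=\sum_{\tau_\alpha=-\sigma_i}\frac{t_\alpha^2}{(\varepsilon_i+\omega_\alpha)^2}\le\frac\chi{4\varepsilon_i}\lesssim p_i^2,\\
0\le\gamma_i\equiv\sum_{\tau_\alpha=-\sigma_i}t_\alpha v_i^\alpha\le\chi.
\end{gathered}\tag{15}
$$

The contractions in the state $|0\rangle$ satisfy

$$
|\langle y_i^\dagger y_j\rangle|,\quad|\langle y_iy_j^\dagger\rangle-\delta_{ij}|,\quad|\langle y_iy_j\rangle|\ \lesssim\ p_ip_j. \tag{16}
$$

The first is at most $(\beta_i\beta_j)^{1/2}$. The second follows from the first and the completeness relation

$$
\sum_\alpha\tau_\alpha v_i^\alpha v_j^\alpha=\sigma_i\delta_{ij}-(f_id_j+d_if_j)/\kappa.
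$$

The third vanishes unless $\sigma_j=-\sigma_i$, and in that case Eq. (11) gives

$$
(\varepsilon_i+\varepsilon_j)\langle y_iy_j\rangle=\sum_{\tau_\alpha=\sigma_i}t_\alpha(v_i^\alpha+v_j^\alpha)=\gamma_i+\gamma_j+\sigma_i\sum_\alpha\tau_\alpha t_\alpha v_i^\alpha.
$$

Summing the completeness relation over $j$, with $g\sum_jf_j=S_2^{-1/2}$ and $g\sum_jd_j=cS_2^{-1/2}$, shows that the last term is $O(1/\Omega)$. This proves Eq. (16).

Let $Y_i$ be a fixed product of $n\ge1$ factors $y_i$ or $y_i^\dagger$, with at most one $y_i^\dagger$, standing on the left. In Wick's expansion of $\langle Y_i^\dagger Y_j\rangle$ at most one contraction contains $\delta_{ij}$. Therefore

$$
\Big\|\sum_iw_iY_i|0\rangle\Big\|^2\lesssim\Big(\sum_i|w_i|p_i^n\Big)^2+\sum_i|w_i|^2p_i^{2n-2}. \tag{17}
$$

We next show that the Pauli principle confines $X$, although Eq. (10) contains no restoring force. Let $\psi=\mathcal P\psi$ be normalized and put $\mathcal E=\langle\psi|K-K_0|\psi\rangle$. We claim that

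$$
\|X\psi\|^2+\langle\mathcal N\rangle\lesssim\sqrt{\Omega\mathcal E}+R,\qquad R=\mathcal E+\ln\Omega. \tag{18}
$$

Put $r_i=a_i-f_iX_i$. Equations (10) and (15) give $\sum_i\|r_i\psi\|^2\lesssim R$, so that $\langle\mathcal N\rangle\lesssim\|X\psi\|^2+R$.

For $\sigma_i=1$ the operators $a_i$ and $X$ commute, and the constraint $a_i^2\psi=0$ reads

$$
f_iXa_i\psi=-a_ir_i\psi.
$$

The vectors $\Pi\psi$, $A_i\psi$ and $B_i\psi$ have at most two bosons on level $i$, so $a_i$ increases their norms by at most a factor $\sqrt2$. Moreover, $[a_i,B_i^\dagger]=0$ and $[B_i,a_i]=\beta_i$, so

$$
\|a_iB_i^\dagger\psi\|^2=\|B_ia_i\psi\|^2+\beta_i\langle n_i\rangle\le4\|B_i\psi\|^2+2\beta_i^2+\beta_i\langle n_i\rangle.
$$

Summing over the levels, we find $\sum_+f_i^2\|Xa_i\psi\|^2\lesssim\mathcal E+(1+\langle\mathcal N\rangle)/\Omega$.

Now introduce the average $b=\sum_+f_i^3a_i/\sum_+f_i^4$. The Schwarz inequality gives

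$$
\|Xb\psi\|^2\lesssim\Omega\mathcal E+1+\langle\mathcal N\rangle,\qquad\|(b-X)\psi\|^2\lesssim R.
$$

Since $X$ commutes with $X^\dagger$, we have $|\langle X\psi|b\psi\rangle|\le\|X^\dagger b\psi\|=\|Xb\psi\|$. Thus

$$
\|X\psi\|^2\le\|Xb\psi\|+\|X\psi\|\,\|(b-X)\psi\|.
$$

It follows that $\|X\psi\|^2\lesssim\sqrt{\Omega\mathcal E}+\langle\mathcal N\rangle^{1/2}+R$. Together with the bound on $\langle\mathcal N\rangle$, this proves Eq. (18). Because $|\delta|\sqrt{\Omega\mathcal E}\lesssim\sqrt{\eta\mathcal E}$, we obtain for large $\Omega$

$$
\langle\psi|K+\delta\,\mathcal N-K_0|\psi\rangle\ge\tfrac12\mathcal E-O(\eta). \tag{19}
$$

This bound holds for all values of $Q$.

We turn to the approximate eigenstates. Consider the soft Hamiltonian

$$
h=\frac{\Pi^\dagger\Pi}\kappa+\delta|X|^2+\frac\kappa{S_2}|X|^4. \tag{20}
$$

Substitute $X=\ell(\rho_1+i\rho_2)$ with $\ell^6=S_2/(4\kappa^2)$, so that $\ell$ is of order $\eta^{-1/2}$. Then $h$ is $\tilde\eta$ times the operator (4) at coupling $\tilde x$, where

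$$
\tilde\eta=(16S_3)^{-1/3}=\eta\,[1+O(\eta^2)],\qquad\tilde x=4\tilde\eta S_2\delta. \tag{21}
$$

For the value of $\delta$ in Eq. (8), $\tilde x=x+O(\eta)$.

Let $\varphi_k$ be the normalized eigenfunction of $h$ with $Q=m$ and eigenvalue $\tilde\eta\lambda_k$, where $\lambda_k=\lambda_{k,m}(\tilde x)$. Put $\Psi=\varphi_k\otimes|0\rangle$. The function $\varphi_k$ is a Schwartz function of $\boldsymbol\rho$, uniformly for bounded $\tilde x$. In norm estimates, each $X$ or $X^\dagger$ therefore counts as $\ell$, and each $\Pi$ or $\Pi^\dagger$ as $1/\ell$.

By Eqs. (14) and (16), the expectation in $\Psi$ of a normal ordered product of the $a_i^\dagger$ and $a_i$ is bounded by a constant times one factor $\ell p_i$ per operator. In particular,

$$
\|(1-\mathcal P)\Psi\|^2\le\sum_i\|a_i^2\Psi\|^2\lesssim\ell^4\sum_ip_i^4\lesssim\eta. \tag{22}
$$

Put $K_1=K_0+\delta\sum_i\beta_i$. The central estimate is that, for every $\psi=\mathcal P\psi$,

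$$
\big|\langle\psi|(K+\delta\,\mathcal N-K_1-\tilde\eta\lambda_k)\,\mathcal P\Psi\rangle\big|\lesssim\eta^2\|\psi\|+\eta^{3/2}\|K_h^{1/2}\psi\|. \tag{23}
$$

Call a vector negligible if its overlap with $\psi$ obeys this bound. Vectors of norm $O(\eta^2)$ are negligible. Since the $\omega_\alpha$ are bounded away from zero, so are vectors of norm $O(\eta^{3/2})$ that have no component in the hard vacuum.

To prove Eq. (23) we move the projector to the left, as in the Dyson–Maleev representation [13]. The identities $\mathcal Pa_i^\dagger\mathcal P=\mathcal Pa_i^\dagger$ and $a_i\mathcal P=\mathcal P(a_i-a_i^\dagger a_i^2)$ give $\mathcal PK\mathcal P=\mathcal P(K+V)$, where

$$
V=g\,(Z^\dagger J_++ZJ_--J_+J_-),\qquad J_\pm=\sum\nolimits_\pm a_i^\dagger a_i^2. \tag{24}
$$

It suffices to show that $\delta\,\mathcal N$ and $V$ reproduce the shift $K_1-K_0$ and the potential in Eq. (20), up to negligible vectors.

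Inserting Eq. (14) in $\mathcal N$ gives $\mathcal N\Psi=(|X|^2+\sum_i\beta_i)\Psi$ plus two remainders. The purely soft remainder has norm $O(1)$. The other has no hard vacuum component, and its norm is $O(\ell+\ln\Omega)$ by Eq. (17). Both are negligible after multiplication by $\delta$. We also learn that $\|\mathcal N\Psi\|\lesssim1/\eta$.

In $J_+\Psi$, the terms with $n$ hard factors have norm $O(\Omega^{-1/2}\ell^{3-n})$, again by Eq. (17). The purely soft terms containing $\Pi$ or $\Pi^\dagger$ have norm $O(\Omega^{-1/2}\ell)$. Thus

$$
J_+\Psi=\Big(\sum\nolimits_+f_i^3\Big)|X|^2X\,\Psi+\Phi_1+\Phi_2. \tag{25}
$$

The first term has norm $O(1)$. The vector $\Phi_1$ collects the terms with $n=1$. It has norm $O(\eta^{1/2})$ and no hard vacuum component. The rest, $\Phi_2$, has norm $O(\eta)$. We must multiply Eq. (25) by

$$
gZ^\dagger=S_2^{-1/2}(X^\dagger+c\,\Pi^\dagger/\kappa)+D_+^\dagger+D_-,\qquad D_\pm=\sum_{\tau_\alpha=\pm1}t_\alpha C_\alpha.
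$$

There are three contributions.

- The $X^\dagger$ term counts as $\eta$ and the $\Pi^\dagger$ term as $\eta^2$. They give $S_2^{-1/2}(\sum_+f_i^3)|X|^4\Psi$ plus negligible vectors.
- The $D_+^\dagger$ term is negligible, because $\|D_+\psi\|\le\chi^{1/2}\|K_h^{1/2}\psi\|$ and $\chi^{1/2}\lesssim\eta^{3/2}$.
- For $\sigma_i=1$ we have $[D_-,a_i]=\gamma_i$ and $[D_-,a_i^\dagger]=0$. Since $D_-\Psi=0$, we get $D_-J_+\Psi=2\sum_+\gamma_in_i\Psi$. Its norm is at most $2\chi\|\mathcal N\Psi\|\lesssim\eta^2$.

The term $gZJ_-$ is treated identically, with particles and holes exchanged. The two quartic coefficients add up to $S_2^{-1/2}\sum_if_i^3=\kappa/S_2$, as required.

For the last term of Eq. (24), normal ordering gives

$$
J_\pm^\dagger J_\pm=\sum_{\sigma_i=\sigma_j=\pm1}a_i^{\dagger2}a_j^\dagger a_ia_j^2+\sum\nolimits_\pm a_i^{\dagger2}a_i^2.
$$

The operators $J_+$ and $J_-$ act on different levels, so $\|J_+J_-\Psi\|\lesssim(\ell^3\sum_ip_i^3)^2+\ell^4\sum_ip_i^4\lesssim1$. Since $g\lesssim\eta^3$, this term is negligible too, and Eq. (23) is proved.

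We can now identify the spectrum. On the hard-core states with $Q=m$, define

$$
\mathcal T=\tilde\eta^{-1}\,\mathcal P(K+\delta\,\mathcal N-K_1)\mathcal P+C_1.
$$

By Eq. (19) and $K_1-K_0=O(\eta^2\ln\Omega)$, the constant $C_1$ can be chosen so that $\langle\mathcal T\rangle\ge1+\mathcal E/(2\tilde\eta)$ in every normalized state. Equation (23) then says that

$$
\|\mathcal T^{-1/2}(\mathcal T-C_1-\lambda_k)\,\mathcal P\Psi\|\lesssim\eta. \tag{26}
$$

In view of Eq. (22), $\mathcal T-C_1$ has an eigenvalue within $O(\eta)$ of each $\lambda_k$.

To see that there are no others, let $\theta_0\le\theta_1\le\dots$ be the eigenvalues of $\mathcal T-C_1$, with orthonormal eigenvectors $\psi_j$. We already know that $\theta_j\le\lambda_j+O(\eta)$, so $\mathcal E\lesssim\eta$ in each $\psi_j$. Hence $\psi_j=u_j\otimes|0\rangle+O(\eta^{1/2})$, where $u_j(\boldsymbol\rho)$ is the hard vacuum component. The norm $\|\nabla u_j\|$ is bounded by Eq. (10), and $\|\rho u_j\|$ is bounded by Eq. (18). By Rellich's criterion, the $u_j$ lie in a compact subset of $L^2(\mathbb R^2)$.

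Take any sequence of systems with $\Omega\to\infty$, and pass to a subsequence along which $\tilde x$, the $\theta_j$ and the $u_j$ converge. Equation (26) gives $(\theta_j-\lambda_k)\langle u_j|\varphi_k\rangle\to0$ for all $j$ and $k$. The $\varphi_k$ are complete in their angular momentum sector. The limits of the $u_j$ are therefore orthonormal eigenfunctions of the oscillator, with eigenvalues $\lim\theta_j$. This forces $\lim\theta_j\ge\lim\lambda_j$, and so $\theta_j-\lambda_j\to0$ for every $j$. The eigenvalue found near $\lambda_k$ must then be $\theta_k$, and $\theta_k=\lambda_k+O(\eta)$.

It remains to exclude broken pairs. A singly occupied level takes no part in the interaction. The other levels are described by Eq. (8) with $n_i=0$ on the blocked levels, and each blocked level adds an energy of at least $|\xi_i|$. It also changes $Q$ by $\frac12$, which affects the energy only by $O(\eta^2)$. Equation (19) still applies, so these states lie above $K_0$ by an amount bounded away from zero. With Eq. (21), this completes the proof of Eq. (5).

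The levels in Eq. (5) are nondegenerate at fixed $N$, so in a spherical trap they are all monopole states. The lowest mode of the closed shell system has the frequency

$$
\omega=\eta\,\Gamma(x)+O(\eta^2),\qquad\Gamma(x)=\lambda_{1,0}(x)-\lambda_{0,0}(x)>0. \tag{27}
$$

For large $|x|$, the harmonic approximation to the operator (4) becomes exact [14]. It gives $\Gamma\simeq4\sqrt x$ for $x\to\infty$ and $\Gamma\simeq\sqrt{8|x|}$ for $x\to-\infty$. The first limit reproduces the square root law of Ref. [1] in the normal phase. The second is $\omega=2\Delta$, with $\Delta$ given by the gap equation of the Hamiltonian (1) near $g_c$. The two RPA branches are thus the asymptotes of one smooth function, which has a positive minimum $\Gamma_*$.

We now show that the mode is never softer at weaker coupling. For every $0<g<g_c$,

$$
E_1(N_0)-E_0(N_0)\ge\nu_0-O(\eta),\qquad\nu_0=\min\big(\eta\sqrt{2x},\ \min_i|\xi_i|\big), \tag{28}
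$$

with a constant that depends only on $C_0$.

Let $K'$ be the operator (6) with the true pair energies, $2|\xi_i|$ for particles and $2|\xi_i|+2g$ for holes. The right side of Eq. (8) is then $\mathcal PK'\mathcal P$. Equation (12), used at the critical point, gives for $|\nu|<\nu_0$

$$
\sum_i\frac1{2|\xi_i|-\sigma_i\nu}\le\frac1{g_c}+\frac{\nu^2}{8\eta^3}<\frac1g.
$$

The extra $2g$ only decreases this sum. So $K'$ is stable and has no frequency below $\nu_0$. Call its ground state energy $K_0'$. By the min-max principle, at most one state with $N_0$ atoms lies below $K_0'+\nu_0$, broken pairs included. We need only show that the ground state lies below $K_0'+O(\eta)$.

For this, expand the expectation of $e^{-sK'}$ in the state with all $n_i=0$ in powers of the interaction. Each vertex has two legs, so every diagram is a collection of rings. A ring has a positive weight, with a factor $g$ per vertex and a decaying exponential per line. The total ring weight is finite for $g\le g_c$, because $g\sum_i\int_0^se^{-2|\xi_i|s'}ds'<1$. By the linked cluster theorem, the normalized sum over diagrams is a Poisson process of rings.

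Replacing $K'$ by $\mathcal PK'\mathcal P$ keeps exactly those diagrams in which no two lines of the same level overlap in time. The ratio of the constrained to the free amplitude is the probability of this event. Adding rings can only destroy the event, so the ratio decreases when the weights increase.

The weights of $K'$ are at most those of the critical operator $K$ with $g=g_c$ and $\varepsilon_i=2|\xi_i|$. For that operator, the free amplitude is at most $e^{-sK_0}$. Its constrained ground state at $Q=0$ has energy $K_0+O(\eta)$, by the result above with $\delta=0$, and overlaps the empty state by the Perron–Frobenius theorem. The ratio for $K'$ therefore decays no faster than $e^{-sO(\eta)}$. The Gaussian ground state of $K'$ also overlaps the empty state. Letting $s\to\infty$ gives the required bound, and Eq. (28) follows.

Combining Eqs. (27) and (28), we find that for any sufficiently large fixed $x_0$

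$$
\min_{g:\ x\ge-x_0}\omega=\Gamma_*\,\eta+O(\eta^2), \tag{29}
$$

and the minimum is attained in the interior of the window $|x|\le x_0$. The range in Eq. (29) runs from $g=0$ through the transition. We have not excluded a second minimum deeper in the superfluid phase, although neither the RPA nor the numerics of Ref. [5] indicates one.

For a harmonic trap, $\mu_c$ lies within $O(n_F^{-1}\ln n_F)$ of the middle of the gap. To the same relative accuracy, $\sum_i|\xi_i|^{-3}=2\Omega\sum_{n\ge0}(n+\frac12)^{-3}=14\zeta(3)\Omega$. Restoring units,

$$
\frac{\omega_{\min}}{\omega_T}=\frac{\Gamma_*}{[28\zeta(3)\Omega]^{1/3}}+O(\Omega^{-2/3}). \tag{30}
$$

In three dimensions $\Omega\simeq(3N)^{2/3}/2$, and $\omega_{\min}\propto N^{-2/9}$. In two dimensions $\Omega\simeq\sqrt N$, and $\omega_{\min}\propto N^{-1/6}$.

We now compare with earlier results. The exponent $0.20(1)$ fitted in Ref. [5] is an effective value for small systems, since the asymptotic exponent of the same model is exactly $1/6$. The position of the minimum was fitted there to approximately $N^{-2/3}$. Equations (2) and (29) give instead $g_{\min}\simeq2/(\sqrt N\ln N)$, and the coupling renormalization used in Ref. [5] does not change this leading form. The logarithm raises the apparent exponent above $1/2$.

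At $x=0$, the known eigenvalues of the quartic oscillator [8,15] are, in our normalization, $\lambda_{0,0}\simeq2.34$, $\lambda_{0,1}\simeq5.39$ and $\lambda_{1,0}\simeq9.53$. For $n_F=50$, the example of Ref. [1], we have $\Omega=1326$ and $\eta\simeq0.028\,\omega_T$. The leading term of Eq. (27) is then $\omega\simeq0.20\,\omega_T$ at the coupling where the RPA gives zero. In the normal phase, the RPA also equates $\omega$ with the sum of the pair addition and removal energies. By Eq. (5), their ratio at $g_c$ tends instead to $(\lambda_{1,0}-\lambda_{0,0})/[2(\lambda_{0,1}-\lambda_{0,0})]\simeq1.18$.

The scaling can also be tested by counting atoms. For $N=N_0$, the mean number of atoms above the shell gap is $\langle\mathcal N\rangle$. This is the derivative of the ground state energy with respect to $\delta$ at fixed $K$. That energy is concave in $\delta$, and we have determined it to $O(\eta^2)$. Difference quotients with a step $\eta^{1/2}$ in $\tilde x$ therefore give

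$$
\langle\mathcal N\rangle=\eta^2\Big(\sum_i\xi_i^{-2}\Big)\,\lambda_{0,0}'(x)\,[1+O(\eta^{1/2})], \tag{31}
$$

which grows as $\Omega^{1/3}$.

The derivation made no use of shell degeneracy or of the symmetry of the trap. A static Hartree field, included through $l$-dependent energies as in Ref. [1], changes only $\mu_c$, $g_c$ and $\eta$. The same is true of a trap deformation. The level splitting may be much larger than the pairing energy, provided conditions 1–3 hold. Our results concern the pairing Hamiltonian (1), and we have not estimated the remaining terms of a contact interaction. In a very large real gas the Hartree splitting eventually closes the shell gap, and condition 1 then fails.

In summary, we proved that the low lying spectrum of a closed shell pairing Hamiltonian near its critical coupling is that of a planar quartic oscillator, with a relative error $O(\Omega^{-1/3})$ that is uniform in the number of shells. The zero of the RPA monopole frequency is replaced by a minimum $\Gamma_*(2\sum_i|\xi_i|^{-3})^{-1/3}$, where $\Gamma_*$ is a universal number. The higher monopole modes, the pair addition energies and the number of excited atoms follow from the same oscillator without further parameters.

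---

[1] G. M. Bruun, Phys. Rev. Lett. **89**, 263002 (2002).

[2] G. M. Bruun, Phys. Rev. A **90**, 023621 (2014).

[3] J. Bjerlin, S. M. Reimann, and G. M. Bruun, Phys. Rev. Lett. **116**, 155302 (2016).

[4] L. Bayha *et al.*, Nature **587**, 583 (2020).

[5] F. Resare and J. Hofmann, arXiv:2208.03762. We quote the fits in the version of August 2022.

[6] S. Dusuel and J. Vidal, Phys. Rev. A **71**, 060304(R) (2005).

[7] See, e.g., D. J. Rowe, P. S. Turner, and G. Rosensteel, Phys. Rev. Lett. **93**, 232502 (2004); G. Liberti, F. Piperno, and F. Plastina, Phys. Rev. A **81**, 013818 (2010). The exponent $1/3$ for collective spin models goes back to R. Botet and R. Jullien, Phys. Rev. B **28**, 3955 (1983).

[8] S. Whitsitt *et al.*, Phys. Rev. B **96**, 035142 (2017); arXiv:1701.03111, Appendix F.

[9] D. R. Bès, R. A. Broglia, R. P. J. Perazzo, and K. Kumar, Nucl. Phys. A **143**, 1 (1970).

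[10] R. W. Richardson, J. Math. Phys. **18**, 1802 (1977); E. A. Yuzbashyan, A. A. Baytin, and B. L. Altshuler, Phys. Rev. B **71**, 094505 (2005).

[11] C. Manai and S. Warzel, arXiv:2302.00465; M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, arXiv:1211.2778.

[12] J.-P. Blaizot and G. Ripka, *Quantum Theory of Finite Systems* (MIT Press, 1986).

[13] F. J. Dyson, Phys. Rev. **102**, 1217 (1956); S. V. Maleev, Sov. Phys. JETP **6**, 776 (1958).

[14] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[15] S. Bell, R. Davidson, and P. A. Warsop, J. Phys. B **3**, 113 (1970).
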